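# Randomly Centered Small Balls and Brownian Motion between Two Random Walls

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a Brownian path $W$, the probability that an independent Brownian motion stays within distance $1/2$ of $\beta W$ up to time $T$ decays like $e^{-\gamma(\beta)T}$. The known estimates are the annealed bound $\gamma(\beta)\ge\pi^2(1+\beta^2)/2$ and $\gamma(1)\le4\pi^2$. We prove that $\gamma(\beta)$ exceeds the annealed value by an amount comparable to $\beta^4$, uniformly in $\beta$, and that
$$\gamma(\beta)=\frac{\pi^2}{12}\beta^4+\frac{\pi^2}{3}\beta^2\log\beta+O(\beta^2\log\log\beta)\qquad\text{as }\beta\to\infty .$$
This places the Dereich–Lifshits constant $\gamma(1)/4$ between $2.52$ and $3.09$; the previous range was $[2.46,9.87]$. We also show that, for every centered Gaussian measure on a separable Banach space, the quenched and annealed small ball functions differ by a factor of at most two. The proofs use comparison inequalities in the two diffusion rates and an analysis of the corners of the Brownian taut string.

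**Keywords:** Small ball probability; Random wall; Principal Floquet exponent; Taut string; Asymptotic behavior.

**MSC (2020):** 60J65; 60G15; 60K37; 35K20.

## 1. Introduction

The survival probability of a diffusion in a fixed domain is governed by the principal Dirichlet eigenvalue. In a moving domain there is in general no eigenvalue problem. Its role passes to the long-time decay rate of a positive solution of the heat equation, the principal Floquet exponent; see [7] for equations with bounded coefficients. When the domain moves along a Brownian path, this exponent appears in random quantization [3, 4] and in the small deviation and barrier problems for walks in time-random environments [11, 12].

We first recall the earlier results. Let $X,X'$ be independent centered Gaussian vectors with the same law in a separable Banach space, and put
$$\varphi(\varepsilon)=-\log\mathbb P(\|X\|\le\varepsilon),\qquad \ell(\varepsilon)=\mathbb E\big[-\log\mathbb P(\|X-X'\|\le\varepsilon\mid X')\big].$$
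Dereich, Fehringer, Matoussi and Scheutzow [3] and Dereich and Lifshits [4] bounded the randomly centered small ball function, as $\varepsilon\to0$, by $\varphi(\varepsilon/\sqrt2)$ from below and by $2\varphi(\varepsilon/2)$ from above. For Wiener measure with the uniform norm, it is asymptotic to $\kappa\varepsilon^{-2}$ for an undetermined constant $\kappa\in[\pi^2/4,\pi^2]$ [4].

Lv extended the Brownian case to walls of arbitrary strength. Let $B,W$ be independent standard Brownian motions. By [11, Theorem 2.1], there is an even convex function $\gamma$ such that, for every $L>0$,
$$-\frac1T\log\mathbb P\Big(\sup_{t\le T}|B_t-\beta W_t|\le \tfrac L2\,\Big|\,W\Big)\longrightarrow\frac{\gamma(\beta)}{L^2}\quad\text{a.s. and in }L^1. \tag{1.1}$$
The same limit holds when the probability is maximized over the starting point of $B$. Moreover,
$$\gamma(0)=\frac{\pi^2}2,\qquad \gamma(\beta)\ge\frac{\pi^2}{2}(1+\beta^2),\qquad \gamma(1)=4\kappa\le4\pi^2 .$$
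The middle bound is the annealed exponent, obtained by averaging over $W$ before taking the logarithm. For a single wall, where the decay is polynomial, Mallein and Miłoś [13] proved that the quenched exponent is strictly larger than the annealed one and conjectured that it grows quadratically in $\beta$. To our knowledge, both matters have remained open for two walls.

**Question.** *Does $\gamma(\beta)$ ever equal the annealed exponent for $\beta\ne0$? In particular, is $\kappa=\pi^2/4$? How does $\gamma(\beta)$ behave as $\beta\to\infty$, that is, when the particle diffuses slowly relative to the walls?*

### 1.1. Main results

We begin with an estimate valid for all Gaussian measures.

**Theorem 1.1.** *For every centered Gaussian measure on a separable Banach space and every $\varepsilon>0$,*
$$\varphi(\varepsilon/\sqrt2)\le\ell(\varepsilon)\le2\varphi(\varepsilon/\sqrt2)-\int_1^2\varphi(\varepsilon/\sqrt r)\,dr .$$

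The lower bound is the known annealed bound. The new upper bound involves the same radius, so the two sides always differ by a factor of at most two.

**Theorem 1.2.** *For every $\beta\in\mathbb R$,*
$$\frac{\pi^2}{12+3\pi^2}\,\beta^4\le\gamma(\beta)-\frac{\pi^2}{2}(1+\beta^2)\le\frac{\pi^2}{4}\,\beta^4 .$$

Thus the annealed bound is strict for every $\beta\neq0$. Taking $\beta=1$ gives the following.

**Corollary 1.3.** *The Dereich–Lifshits constant satisfies $2.52<\kappa\le5\pi^2/16<3.09$.*

For strong walls we determine the first two terms exactly.

**Theorem 1.4.** *There is a constant $C$ such that, for all $\beta\ge3$,*
$$-C\beta^2\log\log\beta\le\gamma(\beta)-\frac{\pi^2}{12}\beta^4-\frac{\pi^2}{3}\beta^2\log\beta\le\frac{5\pi^2}{2}\beta^2 .$$

These results answer the Question. They do not give a closed formula for $\gamma(\beta)$ at a fixed $\beta\ne0$.

We close with some comments on the method. We treat the variances of the particle and of the walls as independent parameters and differentiate along two families of lines. This is Gaussian interpolation, as used for spin glasses [5]. Lemma 2.1(i) is a barycentric variant of an inequality of Kuelbs, Li and Linde [9], and the shift in Lemma 4.2 follows their method.

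The leading term in Theorem 1.4 is the energy of the taut string, whose linear growth was proved by Lifshits and Setterqvist [10]. We compute it through level sets and truncated variation, as in [2, 14]. We believe its value also follows from work of Lifshits and Podchishchailov on the slope of the string, and we claim no novelty for Lemma 2.4. The logarithmic term comes from the corners of the string. We locate them through $h$-extrema [15], whose relation to the string was used by Schertzer [17].

### 1.2. Outline of contents

Section 2 contains the comparison inequalities and the facts needed about the taut string. Section 3 proves Theorems 1.1 and 1.2. Section 4 proves Theorem 1.4, treating the upper and lower bounds separately.

## 2. Preliminaries

### 2.1. Notation and terminology

- $\theta=\pi^2/12$, and $\log_+=\max\{\log,0\}$.
- $\Gamma(a,b)=a\gamma(\sqrt{b/a})$ for $a>0$, $b\ge0$. By scaling, this is the exponent for the event $\sup_{t\le T}|\sqrt aB_t-\sqrt bW_t|\le1/2$.
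- $G$ is a standard Gaussian vector in $\mathbb R^N$, and $n_a$ is the density of $\sqrt aG$.
- $\|\cdot\|_2$ is the Hilbert–Schmidt norm.
- $C$ and the constants in $O(\cdot)$ are absolute.

### 2.2. Comparison inequalities

Let $K\subset\mathbb R^N$ be closed, convex and symmetric, with nonempty interior. Define
$$F_a(w)=-\log\mathbb P(\sqrt aG\in w+K).$$
Let $Y$ have the law of $\sqrt aG$ conditioned on $w+K$, with mean $m$ and covariance $\Sigma$. Let $p=p(w)$ be the point of $w+K$ nearest to the origin. Differentiating $e^{-F_a(w)}=\int_Kn_a(w+x)\,dx$ gives
$$\nabla F_a=\frac ma,\qquad\nabla^2F_a=\frac Ia-\frac{\Sigma}{a^2},\qquad\partial_aF_a=\frac12\Delta F_a-\frac12|\nabla F_a|^2. \tag{2.1}$$
By Prékopa's theorem [16], $F_a$ is convex. Hence $0\le\nabla^2F_a\le I/a$, which justifies the differentiations under the expectation below.

**Lemma 2.1.** *For all $a>0$ and $w\in\mathbb R^N$,*

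(i) $F_a(w)\ge F_a(0)+|m|^2/(2a)$;

(ii) $|p|^2\le|m|^2\le|p|^2+2a^2\Delta F_a(w)$.

*Proof.* (i) Anderson's inequality [1] and Jensen's inequality give
$$e^{-F_a(0)}\ge\int_{w+K}n_a(y-m)\,dy=e^{-F_a(w)}\,\mathbb E\exp\Big(\frac{\langle m,Y-m\rangle}a+\frac{|m|^2}{2a}\Big)\ge e^{-F_a(w)+|m|^2/(2a)} .$$

(ii) The first inequality holds because $m\in w+K$. For $0<\lambda\le1$, the set $p+\lambda(w+K-p)$ lies in $w+K$. Its Gaussian measure
$$\lambda^N\int_{w+K}n_a(p+\lambda(y-p))\,dy$$
therefore has nonnegative derivative at $\lambda=1$. This says that $\mathbb E\langle Y,Y-p\rangle\le aN$. By (2.1),
$$\langle m,m-p\rangle\le aN-\operatorname{tr}\Sigma=a^2\Delta F_a(w).$$
Finally, $|m|^2-|p|^2\le2\langle m,m-p\rangle$. ∎

We now make the center random. Set
$$f(a,b)=\mathbb EF_a(\sqrt bG),\qquad j(b)=\tfrac12\mathbb E|p(\sqrt bG)|^2,\qquad H(a,b)=\mathbb E\nabla^2F_a(\sqrt bG).$$

**Lemma 2.2.** *Let $a>0$, $b,s\ge0$ and $D=a+b$. Then*
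$$a f(a,b)\le Df(D,0)-\int_a^Df(r,0)\,dr, \tag{2.2}$$
$$f(a,b)\ge f(D,0)+\int_0^b\max\Big\{\frac{j(r)}{(D-r)^2},\ \frac r2\|H(D-r,r)\|_2^2\Big\}\,dr, \tag{2.3}$$
$$f(a,b)\le f(a+s,b+s)+\int_0^s\frac{j(b+r)}{(a+r)^2}\,dr. \tag{2.4}$$

*Proof.* Gaussian integration by parts gives $\partial_bf=\frac12\mathbb E\Delta F_a$. Together with (2.1), this yields
$$(\partial_b-\partial_a)f=\frac{\mathbb E|m|^2}{2a^2},\qquad(\partial_b+\partial_a)f=\mathbb E\Delta F_a-\frac{\mathbb E|m|^2}{2a^2}. \tag{2.5}$$

By Lemma 2.1(i), the first expression is at most $(f(a,b)-f(a,0))/a$. Hence
$$\frac{d}{dr}\big[(D-r)f(D-r,r)\big]\le-f(D-r,0),$$
and integration over $[0,b]$ gives (2.2).

By Lemma 2.1(ii), the first expression in (2.5) is at least $j(b)/a^2$. It also equals $\frac12\mathbb E|\nabla F_a(\sqrt bG)|^2$. Since $\mathbb E[G_k\,\partial_iF_a(\sqrt bG)]=\sqrt b\,H_{ik}$, Bessel's inequality bounds it below by $\frac b2\|H(a,b)\|_2^2$. Integration gives (2.3).

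By Lemma 2.1(ii), the second expression in (2.5) is at least $-j(b)/a^2$. This gives (2.4). ∎

### 2.3. The taut string

For $w\in C[0,T]$, let
$$J(w)=\min\Big\{\frac12\int_0^Th'(t)^2\,dt:\ h\in H^1(0,T),\ |h-w|\le\tfrac12\Big\}.$$
A minimizer $h$ exists by weak compactness, and $h'$ is unique by strict convexity. Put $p=h'$ on $[0,T]$ and $p=0$ elsewhere. The contact sets
$$Z_\pm=\{t\in[0,T]:h(t)-w(t)=\pm\tfrac12\}$$
are compact and disjoint.

If $k\ge0$ is a test function on $\mathbb R$ supported away from $Z_+$, then $h+\epsilon k$ is admissible for small $\epsilon>0$, so $\int pk'\ge0$. The symmetric statement holds for $Z_-$. Therefore $p$ has bounded variation, and
$$dp\le0\ \text{ on }\mathbb R\setminus Z_+,\qquad dp\ge0\ \text{ on }\mathbb R\setminus Z_-. \tag{2.6}$$

Define the upward truncated variation by
$$U(y)=\sup\sum_i\big(y(t_i)-y(s_i)-1\big).$$
The supremum runs over finite, possibly empty, families of nonoverlapping intervals $[s_i,t_i]\subset[0,T]$. Write $w_u(t)=w(t)-ut$.

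**Lemma 2.3.** *One has $J(w)=\int_0^\infty\big[U(w_u)+U((-w)_u)\big]\,du$.*

*Proof.* If $|h-w|\le1/2$ at the points $s_i,t_i$, then
$$\sum_i\big(w_u(t_i)-w_u(s_i)-1\big)\le\int_0^T(h'-u)_+\,dt. \tag{2.7}$$
Integrate over $u>0$ and do the same for $-w$. This proves "$\ge$".

For the minimizer, (2.6) gives $\int p^2=-\int h\,dp=-\int w\,dp-\frac12|dp|(\mathbb R)$. Thus
$$J(w)=-\int w\,dp-\frac12|dp|(\mathbb R)-\frac12\int p^2 .$$
Write $p=\int_0^\infty(\mathbf 1_{p>u}-\mathbf 1_{p<-u})\,du$ and apply the coarea formula. For almost every $u>0$, the set $\{p>u\}$ is, up to a null set, a finite union of intervals $(s_i,t_i)$. It contributes $\sum_i(w_u(t_i)-w_u(s_i)-1)\le U(w_u)$. Likewise $\{p<-u\}$ contributes at most $U((-w)_u)$. This proves "$\le$". ∎

**Lemma 2.4.** *One has $\mathbb EJ(\sqrt bW)\le\theta b^2T$ and $\lim_{T\to\infty}T^{-1}\mathbb EJ(\sqrt bW)=\theta b^2$.*

*Proof.* By scaling we may take $b=1$. Fix $u>0$. Let
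$$R_t=R_0+W_t-ut+L^0_t-L^1_t$$
be reflected in $[0,1]$, where $L^i$ increases only when $R=i$. Start $R$ from its stationary density $2ue^{-2ux}/(1-e^{-2u})$, independently of $W$. Then $\mathbb EL^1_T=Tu/(e^{2u}-1)$; see [6, Chapter 5].

We claim that
$$L^1_T-1\le U(W_u)\le L^1_T .$$
The upper bound follows from $W_u(t)-W_u(s)\le1+L^1_t-L^1_s$.

For the lower bound, consider each interval that begins at the last visit of $R$ to $0$ before a visit to $1$, and ends at the last visit to $1$ before the next return to $0$ or before $T$. On such an interval, the increment of $W_u$ minus one equals the increment of $L^1$. The remaining growth of $L^1$ occurs before the first visit to $0$. One more interval, starting at time $0$, accounts for it with a loss of at most one.

The result now follows from Lemma 2.3 and dominated convergence, since
$$2\int_0^\infty\frac{u\,du}{e^{2u}-1}=\frac{\pi^2}{12}.\qquad∎$$

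### 2.4. Passage to the continuous problem

Let $T$ be an integer, and consider the grid of mesh $2^{-n}$ in $[0,T]$. Identify $\mathbb R^N$, $N=2^nT$, isometrically with the step functions on this grid in $L^2(0,T)$. Identify each step function with its primitive $x$, where $x(0)=0$. Then $G$ corresponds to the linear interpolation of a Brownian motion. We use the two convex sets
$$K^{\rm tube}=\{\max|x|\le\tfrac12\}\subset K^{\rm osc}=\{\max x-\min x\le1\}.$$

**Lemma 2.5.** *For either set,*
$$\lim_{T\to\infty}\frac1T\lim_{n\to\infty}f(a,b)=\Gamma(a,b),\qquad\liminf_{T\to\infty}\frac1T\liminf_{n\to\infty}j(b)\ge\theta b^2 .$$
*For $K^{\rm osc}$ one also has $j(b)\le\theta b^2T$.*

*Proof.* Refining the grid adds constraints, so $f$ increases to its continuous-time version. For $K^{\rm tube}$ the first limit is therefore (1.1).

A path with $x(0)=0$ and oscillation at most one lies in one of $O(1/\epsilon)$ fixed strips of width $1+\epsilon$. Apply (1.1), maximized over the starting point, and let $\epsilon\to0$. This gives the same limit for $K^{\rm osc}$.

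For $K^{\rm osc}$, the quantity $\frac12|p(w)|^2$ is the minimum defining $J(w)$ with the constraint imposed only on the grid. It is thus at most $J(w)$. By (2.7), it is at least the integral in Lemma 2.3 with $s_i,t_i$ restricted to the grid, and that integral increases to $J(w)$ as $n\to\infty$. Replacing $K^{\rm osc}$ by $K^{\rm tube}$ only increases $|p|$. The remaining claims follow from Lemma 2.4. ∎

## 3. Basic estimates for the exponent

*Proof of Theorem 1.1.* Write $\|x\|=\sup_i|\xi_i(x)|$ with countably many continuous linear functionals $\xi_i$. The vector $(\xi_i(X))_{i\le N}$ has the law of $AG$ for some matrix $A$. Apply (2.2) and (2.3) with $a=b=1$ and $K=A^{-1}([-\varepsilon,\varepsilon]^N)$, discarding the integral in (2.3). As $N\to\infty$, we have $f(1,1)\uparrow\ell(\varepsilon)$ and $f(r,0)\uparrow\varphi(\varepsilon/\sqrt r)<\infty$. The theorem follows by monotone convergence. ∎

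The strict lower bound in Theorem 1.2 needs an estimate of the mean Hessian.

**Lemma 3.1.** *For $K^{\rm tube}$ and all $a>0$, $b\ge0$,*
$$\liminf_{T\to\infty}\frac1T\liminf_{n\to\infty}\|H(a,b)\|_2^2\ge\frac4{3a}.$$

*Proof.* **Step 1: Conditional variances.** Fix $w$, and let $x=Y-w$ be the conditioned path relative to the center of the tube. Its values at the positive grid times have a density on the cube $[-\frac12,\frac12]^N$ that is both log-concave and log-supermodular. The FKG inequality [8] gives $\operatorname{Cov}(x(s),x(t))\ge0$, and by [16] each $x(t)$ has a log-concave law.

A log-concave law on an interval of length one has variance at most $1/12$. Indeed, compare it with the density proportional to $e^{\lambda x}$ that has the same mean. The difference of the two densities has the sign pattern $-,+,-$. So the variance is at most $\lambda^{-2}-(2\sinh(\lambda/2))^{-2}\le1/12$. Consequently,
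$$\operatorname{Var}(x(t)-x(s))\le\tfrac16 .$$

**Step 2: A test matrix.** Let $l>1/(6a)$ be a dyadic rational. For grid points $t\in[0,T-l]$, put $e_t=\mathbf 1_{(t,t+l]}$. By (2.1) and Step 1,
$$\langle e_t,He_t\rangle\ge\frac1a\Big(l-\frac1{6a}\Big).$$
For $M=2^{-n}\sum_te_t\otimes e_t$ we obtain
$$\operatorname{tr}(HM)\ge\frac{T-l}a\Big(l-\frac1{6a}\Big),\qquad\|M\|_2^2=4^{-n}\sum_{t,t'}(l-|t-t'|)_+^2\le\Big(\frac{2l^3}3+o(1)\Big)T$$
as $n\to\infty$. By the Cauchy–Schwarz inequality, the limit in the lemma is at least
$$\frac{3\,(l-1/(6a))^2}{2a^2l^3}.$$
Letting $l\to1/(2a)$ completes the proof. ∎

*Proof of Theorem 1.2.* Use $K^{\rm tube}$, and recall that $\Gamma(r,0)=\pi^2r/2$. Divide (2.2) by $T$ and apply Lemma 2.5. The integral converges by dominated convergence, since $f(r,0)$ increases with $r$. We get
$$\Gamma(a,b)\le\frac{\pi^2}{4}\cdot\frac{(a+b)^2+a^2}{a}. \tag{3.1}$$
The choice $a=1$, $b=\beta^2$ gives the upper bound.

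For the lower bound, take the same $a,b$ in (2.3). Apply Fatou's lemma with Lemmas 2.5 and 3.1, and substitute $x=r/(D-r)$. This yields
$$\gamma(\beta)-\frac{\pi^2}2(1+\beta^2)\ge(1+\beta^2)\int_0^{\beta^2}\max\Big\{\theta x^2,\frac{2x}3\Big\}\frac{dx}{(1+x)^2}.$$
Let $c=\theta/(1+3\theta)=\pi^2/(12+3\pi^2)$. The maximum is at least the convex combination
$$(1-3c)\,\theta x^2+3c\cdot\frac{2x}3=c\,(x^2+2x).$$
Since
$$\int_0^{\beta^2}\frac{x^2+2x}{(1+x)^2}\,dx=\frac{\beta^4}{1+\beta^2},$$
the lower bound follows. ∎

## 4. Asymptotic behavior of $\gamma$: $\beta\to\infty$

### 4.1. Upper bound

**Lemma 4.1.** *For $\beta\ge1$,*
$$\gamma(\beta)\le\theta\beta^4+4\theta\beta^2\log\beta+\frac{5\pi^2}2\beta^2 .$$

*Proof.* Put $b=\beta^2$. Apply (2.4) to $K^{\rm osc}$ with $a=1$ and $s=b-1$. By Lemma 2.5,
$$\gamma(\beta)\le\Gamma(b,2b-1)+\theta\int_0^{b-1}\frac{(b+r)^2}{(1+r)^2}\,dr .$$
By (3.1), the first term is at most $5\pi^2b/2$. The integral equals
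$$(b-1)+2(b-1)\log b+\frac{(b-1)^3}b\le b^2+2b\log b.\qquad∎$$

### 4.2. Lower bound

We estimate $\Gamma(a,1)$ for small $a$. Let $T$ be a multiple of $\eta>0$, and divide $(0,T]$ into cells $I_i=((i-1)\eta,i\eta]$. For the slope $p$ of the taut string of $w$, define
$$s_i^2=\int_{I_i}\big(p(i\eta+)-p(t)\big)^2\,dt .$$

**Lemma 4.2.** *For every $w\in C[0,T]$ and $a>0$,*
$$-\log\mathbb P\Big(\sup_{t\le T}|\sqrt aB_t-w(t)|\le\tfrac12\Big)\ge\frac{J(w)}a+\sum_i\log_+\frac{s_i}{\sqrt a}.$$

*Proof.* Put $y=\sqrt aB-h(0)$. The Cameron–Martin formula and integration by parts show that the probability equals
$$e^{-J(w)/a}\;\mathbb E\Big[\exp\Big(\frac1a\int y\,dp\Big);\ |y+h-w|\le\tfrac12\text{ on }[0,T]\Big].$$
On this event, $y\le0$ on $Z_+$ and $y\ge0$ on $Z_-$. So $-y\,dp$ is a nonnegative measure, by (2.6). With $\zeta_i=-\int_{I_i}y\,dp$, the expectation is therefore at most
$$\mathbb E\prod_ie^{-\zeta_i/a}\mathbf 1_{\{\zeta_i\ge0\}} .$$
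Given $B$ up to time $(i-1)\eta$, the variable $\zeta_i$ is Gaussian with variance $as_i^2$. Bounding its density by $(2\pi a)^{-1/2}/s_i$, we see that the $i$th factor has conditional mean at most $\min\{1,\sqrt a/s_i\}$. Successive conditioning completes the proof. ∎

It remains to count the cells in which the string bends.

**Lemma 4.3.** *Let $w=W$, and let $\mathcal N_T$ be the number of cells with $s_i\ge\eta^2$. For all sufficiently small $\eta$,*
$$\liminf_{T\to\infty}\frac{\mathbb E\mathcal N_T}T\ge\frac{\pi^2}3-C\eta^{1/4}.$$

*Proof.* Put $\Lambda=\log(1/\eta)$ and $\delta=\sqrt\eta$. Translate time so that the cell under consideration is $(0,\eta]$, and extend $W$ to a two-sided Brownian motion. Let $I'=[\delta\eta,\eta]$, and set
$$d_+=\max_{I'}W-W_\eta,\qquad d_-=\max_{I'}W-W_{\delta\eta},\qquad D_\pm=(d_\pm-\Lambda\eta)_+ .$$
For $|u|\le\Lambda$, with $W_u(t)=W_t-ut$, define the events
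$$A_u^+=\{W_u(\eta+\cdot)-W_u(\eta)\text{ hits }-1\text{ before }D_+\},$$
$$A_u^-=\{W_u(\delta\eta-\cdot)-W_u(\delta\eta)\text{ hits }-1\text{ before }D_-\}.$$
The event $A_u^\pm$ is empty when $D_\pm=0$. The family $A_u^+$ increases with $u$, and $A_u^-$ decreases. Let $u_k=k\delta$, $n=\lfloor\Lambda/\delta\rfloor$ and
$$E=\bigcup_{|k|<n}\big(A^+_{u_k}\cap A^-_{u_{k+1}}\big).$$

**Step 1: The string bends on $E$.** Suppose that $A_u^+\cap A_u^-$ occurs and that $W$ oscillates by less than $1/2$ on $[0,\eta]$. The two hits of $-1$ then occur at times $t_-<0$ and $t_+>\eta$. Suppose also that these times lie in the interval on which the string is defined.

Let $M_u=\max_{I'}W_u$. By the choice of $D_\pm$,
$$W_u<M_u\ \text{ on }[t_-,t_+]\setminus I',\qquad W_u(t_\pm)<M_u-1 .$$
The function $h_u(t)=h(t)-ut$ stays within $1/2$ of $W_u$. Its maximum on $[t_-,t_+]$ is thus at least $M_u-\frac12$ and is not attained at $t_\pm$. Let $t^*$ be the first maximum point.

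If $t^*\notin Z_-$, then $h_u$ is convex near $t^*$ by (2.6). It is then constant near $t^*$, which contradicts the choice of $t^*$. Hence $t^*\in Z_-$. It follows that $W_u(t^*)=h_u(t^*)+\frac12\ge M_u$, so $t^*\in I'$.

For $t\in[0,\eta]$, maximality gives
$$h(t)-W_t\le-\tfrac12+(W_{t^*}-W_t)+u(t-t^*)<\Lambda\eta<\tfrac12 .$$
So $[0,\eta]$ meets $Z_-$ but not $Z_+$. By (2.6), $h$ is concave near $[0,\eta]$. Since $h_u$ is maximal at $t^*\in I'$, we conclude that
$$p\ge u\ \text{ on }(0,\delta\eta),\qquad p(\eta+)\le u .$$

On $E$, this conclusion holds for both $u_k$ and $u_{k+1}$, for some $k$. Under the two side conditions above, we therefore have $s_i^2\ge\delta^2\cdot\delta\eta\ge\eta^4$.

**Step 2: The probability of $E$.** Define
$$g(u)=\frac{2u}{1-e^{-2u}}=u+u\coth u,\qquad g(0)=1 .$$
Both $g'$ and $(\log g)'$ take values in $(0,2)$. A Brownian motion with drift $-u$ hits $-1$ before $D>0$ with probability
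$$q(u,D)=\frac{1-e^{-2uD}}{1-e^{-2u(1+D)}}=\frac{D}{1+D}\cdot\frac{g(u(1+D))}{g(uD)}.$$
Hence, for $|u|\le\Lambda$ and $0<D\le\eta^{1/3}$,
$$q(u,D)/D=g(u)+O(\Lambda^2\eta^{1/3}). \tag{4.1}$$

Condition on the increments of $W$ in $I'$. The families $A^+$ and $A^-$ are then independent. The events $(A^+_{u_k}\setminus A^+_{u_{k-1}})\cap A^-_{u_{k+1}}$ are disjoint subsets of $E$. So the conditional probability of $E$ is at least
$$\sum_{|k|<n}\big[q(u_k,D_+)-q(u_{k-1},D_+)\big]\,q(-u_{k+1},D_-).$$

Suppose that $0<D_\pm\le\eta^{1/3}$. The sequences $q(u_k,D_+)/D_+$ and $q(-u_k,D_-)/D_-$ are monotone and of size $O(\Lambda)$. By (4.1) and summation by parts, the sum equals
$$D_+D_-\Big(\sum_{|k|<n}\big[g(u_k)-g(u_{k-1})\big]g(-u_{k+1})+O(\Lambda^3\eta^{1/3})\Big).$$
The last sum differs from $\int_{\mathbb R}g'(u)g(-u)\,du$ by $O(\delta\Lambda+\Lambda^2e^{-2\Lambda})$. The even part of the integrand is $u^2/\sinh^2u$, so
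$$\int_{\mathbb R}g'(u)g(-u)\,du=\int_{\mathbb R}\frac{u^2}{\sinh^2u}\,du=\frac{\pi^2}3 .$$

For $S=\max_{[0,1]}W$ one has $\mathbb ES^2=\mathbb E(S-W_1)^2=1$, whence $\mathbb E[S(S-W_1)]=\frac12$. By scaling, $\mathbb E[d_+d_-]=(1-\delta)\eta/2$. Using $D_+D_-\ge d_+d_--\Lambda\eta(d_++d_-)$ and the Gaussian tails of $d_\pm$, we obtain
$$\mathbb E\big[D_+D_-;\ D_\pm\le\eta^{1/3}\big]\ge\frac\eta2\big(1-C\Lambda\sqrt\eta\big).$$
Combining these estimates gives
$$\mathbb P(E)\ge\eta\Big(\frac{\pi^2}6-C\eta^{1/4}\Big).$$

**Step 3: Both walls.** The oscillation condition in Step 1 fails with probability $O(\eta^2)$. Only finitely many slopes are used, and their hitting times are finite on the events concerned. So, for fixed $\eta$, the condition on $t_\pm$ fails with probability tending to zero as the cell moves away from both endpoints of $[0,T]$.

Applying Steps 1 and 2 to $-W$ gives a second event with the same probability bound. On it the closed cell meets $Z_+$ but not $Z_-$, so the two events are disjoint under the side conditions. Adding their probabilities and summing over the $T/\eta$ cells proves the lemma. ∎

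*Proof of Theorem 1.4.* The upper bound is Lemma 4.1, since $4\theta=\pi^2/3$.

For the lower bound, take expectations in Lemma 4.2 with $w=W$, divide by $T$, and let $T\to\infty$. By (1.1) and Lemmas 2.4 and 4.3,
$$\Gamma(a,1)\ge\frac\theta a+\Big(\frac{\pi^2}3-C\eta^{1/4}\Big)\log_+\frac{\eta^2}{\sqrt a}.$$
For large $\beta$, choose $a=\beta^{-2}$ and $\eta=(\log\beta)^{-4}$. Since $\gamma(\beta)=\beta^2\,\Gamma(\beta^{-2},1)$, we obtain
$$\gamma(\beta)\ge\frac{\pi^2}{12}\beta^4+\frac{\pi^2}3\beta^2\log\beta-C\beta^2\log\log\beta .$$
Enlarging $C$ covers all $\beta\ge3$. ∎

### 4.3. Open problems

By Theorems 1.2 and 1.4, the ratio
$$\Theta(\beta)=\beta^{-4}\Big(\gamma(\beta)-\frac{\pi^2}2(1+\beta^2)\Big)$$
is bounded above and away from zero, and it tends to $\pi^2/12$ as $\beta\to\infty$.

**Question 4.4.** Is $\Theta$ decreasing on $(0,\infty)$? Can the factor $\log\log\beta$ be removed from Theorem 1.4? What is the exact value of $\kappa$?
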